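\documentclass[reqno, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\dist}{dist}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Ha}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\by}{\mathbf y}
\newcommand{\sk}[2]{\langle #1, #2\rangle}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Question}[Thm]{Question}

\setlist[enumerate]{label=(\arabic*)}

\title[Kolmogorov's question in every codimension]{Kolmogorov's question for arbitrary sets and in every codimension}
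\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{26A16, 28A75, 28A78}

\begin{document}

\begin{abstract}
Kolmogorov asked whether a planar set of finite measure has 1-Lipschitz images that are polygons of almost the same area. Balka, Elekes and M\'ath\'e found a counterexample, and G\'asp\'ar gave a positive answer for Jordan measurable sets. We give a necessary and sufficient condition in $\R^d$. We also show that a bounded set $A$ can be mapped onto a polyhedron by 1-Lipschitz maps arbitrarily close to the identity if and only if $\overline A\setminus A$ is Lebesgue null. Our main theorem is a quantitative version of this in every codimension. In particular, every compact set has a 1-Lipschitz map onto a finite union of simplices of dimension less than $m$ whose displacement, up to an arbitrarily small error, is at most an absolute constant times the $m$th root of its $m$-dimensional Hausdorff content.
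\end{abstract}

\maketitle

\section{Introduction}

A letter of Alexandroff to Hausdorff from 1932 records the following problem (see \cite{Elstrodt, BEM}). We write $\lambda$ for the Lebesgue outer measure.

\begin{Question}[Kolmogorov]
Given a measurable set $A\subseteq\R^2$ with $\lambda(A)<\infty$ and a number $\eps>0$, is some 1-Lipschitz image of $A$ a polygon of area at least $\lambda(A)-\eps$?
\end{Question}

Balka, Elekes and M\'ath\'e \cite{BEM} constructed a bounded, simply connected domain for which the answer is negative. It remains to decide which sets do have this property. We use the terminology of G\'asp\'ar \cite{G1}, except that measure Kolmogorov sets are allowed to be unbounded, as in the original question.

\begin{Def}
A \emph{polyhedron} is a subset of $\R^d$ whose boundary lies in a finite union of hyperplanes. The \emph{displacement} of $f:A\to\R^d$ is $\disp f=\sup_{x\in A}|f(x)-x|$.

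Consider the 1-Lipschitz maps $f:A\to\R^d$ for which $f(A)$ is a polyhedron. A measurable set $A\subseteq\R^d$ of finite measure is \emph{measure Kolmogorov} if $\sup\lambda(f(A))=\lambda(A)$ over these maps. A bounded set $A$ is \emph{distance Kolmogorov} if $\inf\disp f=0$.
\end{Def}

The main theorem of \cite{G1} (Theorem 1.9 there) gives both properties for bounded sets with $\gamma(\partial A)=0$, where $\gamma$ is an outer measure defined through proximal maps of polyhedral functions. In his recent solution of Laczkovich's problem, G\'asp\'ar \cite[Theorem 1.10]{G2} proved that $\gamma$ and $\lambda$ have the same null sets. Together, these results give the following.

\begin{Thm}[G\'asp\'ar]\label{gaspar}
A bounded set $A\subseteq\R^d$ with $\lambda(\partial A)=0$ is distance and measure Kolmogorov.
\end{Thm}

It turns out that only the part of the boundary that is missing from $A$ matters. In Section~\ref{sec:char}, we will characterize both properties:

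\begin{Thm}\label{char}
Let $A\subseteq\R^d$.
\begin{enumerate}
\item If $A$ is bounded, then it is distance Kolmogorov if and only if $\lambda(\overline A\setminus A)=0$.
\item If $A$ is measurable and $\lambda(A)<\infty$, then the supremum of the measures of the polyhedra that are 1-Lipschitz images of $A$ equals
\[\max\bigl\{\lambda(f(A)) \bigm| f:\overline A\to\R^d\text{ is 1-Lipschitz and }\lambda(f(\overline A))=\lambda(f(A))\bigr\}.\]
Thus $A$ is measure Kolmogorov if and only if $\lambda(f(\overline A))=\lambda(f(A))=\lambda(A)$ for some 1-Lipschitz map $f$.
\end{enumerate}
\end{Thm}

The conditions hold trivially for closed sets, so the theorem includes the compact case \cite[Question 4.1]{BEM}. For open sets it takes a geometric form, which shows that every domain whose boundary has positive measure is a counterexample.

\begin{Cor}\label{open}
A connected open set of finite measure is measure Kolmogorov if and only if its boundary is Lebesgue null. A bounded open set is measure Kolmogorov if and only if its components can be moved by isometries, without increasing the distance of any two points, to disjoint sets whose union is Jordan measurable.
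\end{Cor}

A polyhedron in the above sense can be arbitrary inside finitely many hyperplanes. Hence these results say nothing about the lower dimensional structure of the image. For example, they do not tell whether a curve in $\R^3$ can be mapped onto finitely many segments. Our main goal is to remove this restriction, and to bound the displacement when $\overline A\setminus A$ is small but not null.

\begin{Def}
A \emph{cell} is the relative interior of a compact convex polytope, and a \emph{semilinear set} is a finite union of cells. A set is \emph{$j$-flat} if it lies in a finite union of $j$-dimensional affine subspaces. A bounded set $A$ is \emph{$j$-tame} if $A\mathbin\triangle S$ is $j$-flat for some semilinear set $S$.
\end{Def}

Every bounded subset of $\R^d$ is $d$-tame, the $(d-1)$-tame sets are the bounded polyhedra, and the compact $0$-tame sets are the finite unions of simplices. We denote closed balls by $B(x,r)$, the volume of the unit ball of $\R^m$ by $\omega_m$, and we put
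\[\rho_m(E)=\inf\Bigl\{\Bigl(\sum_i r_i^m\Bigr)^{1/m}\Bigm| E\subseteq\bigcup_i B(x_i,r_i)\Bigr\},\]
where the covers are countable. Thus $\rho_m^m$ is the $m$-dimensional Hausdorff content, which has the same null sets as the Hausdorff measure $\Ha^m$. For $m=d$ we have $\omega_d\rho_d^d=\lambda$. Our main result is proved in Sections~\ref{sec:random} and~\ref{sec:tame}:

\begin{Thm}\label{main}
There is an absolute constant $C$ with the following property. For every bounded set $A\subseteq\R^d$, every integer $1\le m\le d$ and every $\eps>0$, there is a 1-Lipschitz map $f:A\to\R^d$ such that $f(A)$ is $(m-1)$-tame and
\[\disp f\le C\rho_m(\overline A\setminus A)+\eps.\]
For $m=1$ and for $m=d$, this holds with $C=1$. For no $m$ and $d$ does it hold with $C<1$.
\end{Thm}

The proof gives $C=2^{37}$. We do not know the best constant for $1<m<d$. In Section~\ref{sec:examples}, we will deduce Corollary~\ref{open} and the following three consequences.

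\begin{Cor}\label{compact}
Let $K\subseteq\R^d$ be compact, let $1\le m\le d$, and let $\eps>0$.
\begin{enumerate}
\item Some 1-Lipschitz map of displacement at most $\eps$ takes $K$ onto a finite union of simplices.
\item Some 1-Lipschitz map of displacement at most $C\rho_m(K)+\eps$ takes $K$ onto a finite union of simplices of dimension less than $m$.
\end{enumerate}
\end{Cor}

For $m=d$, a map \emph{into} finitely many hyperplanes with displacement at most $\rho_d(K)+\eps$ is provided by the bound $\gamma\le2\rho_d$ in \cite[Section 3]{G2}. For general $m$, part (2) should be compared with the inequality between Urysohn width and Hausdorff content due to Liokumovich, Lishak, Nabutovsky and Rotman \cite{LLNR}; see also \cite{Papasoglu, Nabutovsky}. Those results hold in all compact metric spaces, and they give continuous maps and constants that grow with $m$. In Euclidean space we get a 1-Lipschitz map and a constant that depends on neither $m$ nor $d$.

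The next statement answers the analogue of Kolmogorov's question for compact rectifiable sets of any dimension. Its second part also uses a theorem of Bate \cite{Bate}.

\begin{Cor}\label{rect}
Let $K\subseteq\R^d$ be compact with $\Ha^m(K)<\infty$, where $1\le m\le d$.
\begin{enumerate}
\item If $K$ is $m$-rectifiable, then for every $\eps>0$ there is a 1-Lipschitz map $f$ with $\disp f\le\eps$ such that $f(K)$ is a finite union of simplices of dimension at most $m$ and $\Ha^m(f(K))\ge\Ha^m(K)-\eps$.
\item $K$ has 1-Lipschitz maps of arbitrarily small displacement onto finite unions of simplices of dimension less than $m$ if and only if it is purely $m$-unrectifiable.
\end{enumerate}
\end{Cor}

Finally, all obstructions disappear if null sets in the image are ignored. This answers \cite[Question 4.4]{BEM}.

\begin{Cor}\label{modnull}
If $A\subseteq\R^d$ is measurable, $\lambda(A)<\infty$ and $\eps>0$, then there is a 1-Lipschitz map $f$ such that $\lambda(f(A))\ge\lambda(A)-\eps$ and $f(A)$ differs from a bounded polyhedron by a null set.
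\end{Cor}

\section{Proof of the characterization}\label{sec:char}

In this section we prove the case $m=d$ of Theorem~\ref{main} and derive Theorem~\ref{char} from it. The idea of using proximal maps for Kolmogorov's question is due to G\'asp\'ar \cite{G1}.

Let $\varphi:\R^d\to\R$ be convex and $R$-Lipschitz, with subdifferential $\partial\varphi$. Its \emph{proximal map} $\prox_\varphi$ sends $x$ to the minimizer of $y\mapsto\varphi(y)+|x-y|^2/2$. By \cite[Propositions 12.28 and 16.44]{BC}, this map is 1-Lipschitz and
\begin{equation}\label{fiber}
\prox_\varphi^{-1}(y)=y+\partial\varphi(y).
\end{equation}
In particular, its fibers are nonempty and convex, and $\disp\prox_\varphi\le R$.

\begin{Lemma}\label{boundary}
Let $F$ be the proximal map of a convex Lipschitz function, and let $A\subseteq E\subseteq\R^d$ be bounded. If no fiber of $F$ is contained in $E\setminus A$, then $\partial F(A)\subseteq F(\partial E)$. In particular, $\partial F(A)\subseteq F(\partial A)$ always holds.
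\end{Lemma}
\begin{proof}
Let $y\notin F(\partial E)$. The fiber over $y$ is connected, so it lies either in $\Int E$ or in $\R^d\setminus\overline E$. Since $F$ has bounded displacement, it is a closed map, so the fibers over all points near $y$ lie in the same one of these open sets. In the first case all these fibers meet $A$, and in the second case none of them does. Hence $y\notin\partial F(A)$.
\end{proof}

All our convex functions will be built from the following form of Brenier's theorem.

\begin{Prop}\label{brenier}
Let $\nu$ be a compactly supported Borel measure on $\R^m$ of total mass $\omega_mR^m$, where $0<R<\infty$. There is a unique convex $R$-Lipschitz function $\psi_\nu:\R^m\to\R$ such that $\psi_\nu(0)=0$ and
\begin{equation}\label{MA}
\lambda(\partial\psi_\nu(E))=\nu(E)\quad\text{for every Borel set }E.
\end{equation}
If measures $\nu_n$ of this kind, with the same $R$, converge weakly to $\nu$, then $\psi_{\nu_n}\to\psi_\nu$ locally uniformly.
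\end{Prop}
\begin{proof}
By \cite{Brenier, McCann}, there is a convex function $u$ on $\Int B(0,R)$, unique up to an additive constant, whose gradient pushes Lebesgue measure forward to $\nu$. The Legendre transform matches these functions $u$ with the convex $R$-Lipschitz solutions $\psi$ of \eqref{MA}. Indeed, if $u=\psi^*$ is differentiable at $p$, then $p\in\partial\psi(E)$ is equivalent to $\nabla u(p)\in E$. The last claim follows from uniqueness, the Arzel\`a--Ascoli theorem and the weak continuity of the Monge--Amp\`ere measure $E\mapsto\lambda(\partial\psi(E))$ under locally uniform convergence (see \cite[Chapter 2]{Figalli}).
\end{proof}

The next lemma uses the classical comparison argument of Alexandrov. Part (2) is G\'asp\'ar's bound $\gamma\le2\rho_d$ for compact sets \cite{G2}. We include it because the same proof gives it.

\begin{Lemma}\label{contact}
Let $U\subseteq\R^d$ be bounded and open, and let $R>0$ satisfy $\lambda(U)<\omega_dR^d$.
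\begin{enumerate}
\item There is a convex $R$-Lipschitz function $\varphi$ such that no fiber of $\prox_\varphi$ is contained in $U$.
\item For each compact $Z\subseteq U$, there is a convex $R$-Lipschitz function $\varphi$ such that $\prox_\varphi(Z)$ is $(d-1)$-flat.
\end{enumerate}
\end{Lemma}
\begin{proof}
For a convex $R$-Lipschitz function $g$, the function
\[\hat g(y)=\max_{z\in\R^d}\bigl(g(y+z)-|z|^2/2\bigr)\]
is also convex and $R$-Lipschitz. If the maximum is attained at $z$, we call $x=y+z$ a \emph{contact point} of $g$. In this case the smooth function $y'\mapsto g(x)-|x-y'|^2/2$ touches $\hat g$ from below at $y$, so $z\in\partial\hat g(y)$. Therefore $|z|\le R$ and $\prox_{\hat g}(x)=y$. Thus every fiber of $\prox_{\hat g}$ contains a contact point of $g$.

We may assume that $U\ne\emptyset$. Define $\theta>1$ by $\theta^d\lambda(U)=\omega_dR^d$, and let $\psi=\psi_\nu$ for $\nu=\theta^d\lambda|_U$. We claim that $\psi$ has no contact point in $U$, which gives (1) with $\varphi=\hat\psi$. Suppose that $x_0=y+z\in U$ is a contact point. Then
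\[\psi(x)\le\psi(x_0)+\sk{z}{x-x_0}+|x-x_0|^2/2\quad\text{for all }x.\]
Fix $1<\kappa<\theta$ and put $q(x)=\psi(x_0)+\sk{z}{x-x_0}+\kappa|x-x_0|^2/2-t$. For small $t>0$, the open set $D=\{q<\psi\}$ satisfies $x_0\in D\subseteq U$. If an affine function $\ell$ supports $\psi$ at a point of $D$, then $q-\ell$ is negative at that point and nonnegative outside $D$, so its minimum is attained in $D$. Hence $\partial\psi(D)\subseteq\nabla q(D)$. By \eqref{MA}, this gives $\theta^d\lambda(D)\le\kappa^d\lambda(D)$, which is false.

For (2), approximate $\psi$ locally uniformly by functions $g_n$, each the maximum of finitely many supporting affine functions of $\psi$. Because of the bound $|z|\le R$, any accumulation point of contact points of the $g_n$ is a contact point of $\psi$. So some $g=g_n$ has no contact point in $Z$. If $g=\max_i\ell_i$, then $\varphi=\hat g=\max_i(\ell_i+|\nabla\ell_i|^2/2)$ is differentiable outside a $(d-1)$-flat set. The fiber over a point of differentiability is a single point. It must be a contact point, so it is not in $Z$.
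\end{proof}

\begin{Prop}\label{top}
Let $A\subseteq\R^d$ be bounded, and let $R>0$ satisfy $\lambda(\overline A\setminus A)<\omega_dR^d$. Then there is a 1-Lipschitz map $f:\R^d\to\R^d$ such that $\disp f\le R$ and $f(A)$ is a polyhedron.
\end{Prop}
\begin{proof}
Choose $0<R'<R$ and a finite union of closed cubes $E\supseteq\overline A$ such that $\lambda(E\setminus A)<\omega_d(R')^d$. Applying Lemma~\ref{contact}(1) to a suitable open set containing $E\setminus A$, we get a proximal map $F$ with $\disp F\le R'$ and with no fiber inside $E\setminus A$. By Lemma~\ref{boundary}, the compact set $Z=\partial F(A)$ lies in $F(\partial E)$, so it is null. Lemma~\ref{contact}(2) now gives a proximal map $F'$ such that $\disp F'\le R-R'$ and $F'(Z)$ is $(d-1)$-flat. For $f=F'\circ F$, Lemma~\ref{boundary} shows that $\partial f(A)\subseteq F'(Z)$.
\end{proof}

To pass from displacement to measure, we extend a limiting argument from \cite{BEM}. Here and below, Lipschitz maps are extended to $\R^d$ by Kirszbraun's theorem when necessary.

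\begin{Lemma}\label{continuity}
Let $E\subseteq\R^d$ be measurable with $\lambda(E)<\infty$, and let $f_n:E\to\R^d$ be $L$-Lipschitz maps converging pointwise to $f$. Then $\lambda(f_n(E))\to\lambda(f(E))$.
\end{Lemma}
\begin{proof}
These maps multiply measures by at most $L^d$, so we may assume that $E$ is compact and nonempty. It is enough to prove the claim along a subsequence of any given subsequence. Thus we may also assume that $f_n\to f$ locally uniformly on $\R^d$. Every neighborhood of $f(E)$ eventually contains $f_n(E)$, whence $\limsup\lambda(f_n(E))\le\lambda(f(E))$.

Let $V\supseteq E$ be open. By the area formula, almost every $y\in f(V)$ equals $f(x)$ for some $x\in V$ at which $f$ has an invertible derivative $T$. If $r$ is small and then $n$ is large, the map $h\mapsto h-T^{-1}(f_n(x+h)-y)$ takes $B(0,r)$ into itself. By Brouwer's theorem, $y\in f_n(V)$ for all large $n$. Fatou's lemma gives
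\[\lambda(f(E))\le\liminf\lambda(f_n(V))\le\liminf\lambda(f_n(E))+L^d\lambda(V\setminus E),\]
and the last term can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
(1) The condition is sufficient by Proposition~\ref{top}. Conversely, let $K=\overline A$, and let $f_n:K\to\R^d$ be 1-Lipschitz maps such that $\disp f_n\to0$ and $f_n(A)$ is a polyhedron. Then $\Int f_n(A)$ has full measure in $f_n(K)$. Let $D_n$ be the Borel set of those points of $\Int f_n(A)$ that have only one preimage in $K$. The area formula gives $2\lambda(f_n(K))-\lambda(D_n)\le\lambda(K)$, so $\lambda(D_n)\to\lambda(K)$ by Lemma~\ref{continuity}. The set $f_n^{-1}(D_n)$ is a Borel subset of $A$ of measure at least $\lambda(D_n)$. Hence $\lambda(K\setminus A)=0$.

(2) Let $\mathcal F$ be the set of 1-Lipschitz maps of $\R^d$ that take $A$ onto a polyhedron. We claim that its closure under locally uniform convergence consists exactly of the 1-Lipschitz maps with $\lambda(f(\overline A))=\lambda(f(A))$. This implies (2) by Lemma~\ref{continuity} and the Arzel\`a--Ascoli theorem, as we may normalize the maps by $f(0)=0$.

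Suppose that $f_n\in\mathcal F$ and $f_n\to f$. Since $f_n(\overline A)$ lies in the closure of the polyhedron $f_n(A)$, every compact $K\subseteq\overline A$ satisfies
\[\lambda(f(K))=\lim\lambda(f_n(K))\le\lim\lambda(f_n(A))=\lambda(f(A)).\]
Therefore $\lambda(f(\overline A))=\lambda(f(A))$.

Conversely, suppose that this equality holds. Let $\pi_n$ be the nearest point projection onto $B_n=B(0,n)$, and let $A_n=f(\pi_n(A))$. Then $A_n$ contains $f(A\cap B_n)$ and lies in the compact set $f(\overline A\cap B_n)\cup f(\partial B_n)$. Consequently,
\[\lambda(\overline{A_n}\setminus A_n)\le\lambda(f(\overline A))-\lambda(f(A\cap B_n))\to0.\]
By Proposition~\ref{top}, there are 1-Lipschitz maps $g_n$ of $\R^d$ such that $\disp g_n\to0$ and $g_n(A_n)$ is a bounded polyhedron. The maps $g_n\circ f\circ\pi_n$ belong to $\mathcal F$ and converge to $f$.
\end{proof}

\section{Random projections and sets of small content}\label{sec:random}

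The quantitative part of Theorem~\ref{main} is the following statement. Throughout this section, $1\le m\le d$ are fixed integers.

\begin{Thm}\label{collapse}
Let $E\subseteq\R^d$ and $\rho>\rho_m(E)$. Then there is a 1-Lipschitz map $F:\R^d\to\R^d$ such that $\Ha^m(F(E))=0$ and $\disp F\le2^{37}\rho$. If $m=1$, we can achieve $\disp F\le\rho$.
\end{Thm}

The plan is to cover $E$ by balls and to shrink the content of all of them at once by a single proximal map. For this, the convex function has to be strongly curved along every $m$-dimensional plane near the \emph{images} of the balls. We produce the curvature by applying Proposition~\ref{brenier} in a random $m$-dimensional projection and averaging. The images depend on the function, so they are located by a fixed point argument. Averages over projections have also been used for Michael--Simon and isoperimetric inequalities, see \cite{FT} and, for Gaussian projections, \cite{Iso}. A different application of Brouwer's theorem to proximal maps appears in \cite{G2}.

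We fix the constants
\[M=2^{35},\qquad\eta=(8/M)^{1/2}=2^{-16}.\]
Let $G$ be a random $m\times d$ matrix whose entries are independent centered Gaussians of variance $1/m$. Then $\Ex|Gw|^2=|w|^2$. For $w\ne0$, the density of $Gw$ is at most $(m/2\pi)^{m/2}|w|^{-m}$. Since $\omega_m\le(2\pi e/m)^{m/2}$, it follows that
\begin{equation}\label{smallball}
\Pb(|Gw|\le2s)\le(4s/|w|)^m\quad\text{for }s>0.
\end{equation}

We begin with a standard estimate for the Monge--Amp\`ere equation, in a form whose constant does not depend on $m$.

\begin{Lemma}\label{section}
Let $\psi:\R^m\to\R$ be convex, and let $D\subseteq\R^m$ be compact and convex. Suppose that $\lambda(\partial\psi(E))\ge M^m\lambda(E)$ for all Borel sets $E\subseteq D$, and that $|\psi-\ell|\le r^2$ on $D$ for some affine function $\ell$ and some $r>0$. Then $\lambda(D)\le\omega_m(\eta r)^m$.
\end{Lemma}
\begin{proof}
We may assume that $\ell=0$, that $D$ has nonempty interior, and that its centroid is the origin. The Blaschke--Santal\'o inequality (see \cite{Schneider}) then states that the polar body $D^\circ$ satisfies $\lambda(D)\lambda(D^\circ)\le\omega_m^2$. Let $z\in\frac12D$ and $p\in\partial\psi(z)$. For $w\in D$ we have $z+w/2\in D$, so $\sk{p}{w/2}\le2r^2$. Thus $\partial\psi(\frac12D)\subseteq4r^2D^\circ$, and
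\[(M/2)^m\lambda(D)\le(4r^2)^m\omega_m^2/\lambda(D).\qedhere\]
\end{proof}

We will also need a discrete Frostman lemma (compare \cite{FO}) that is independent of $d$.

\begin{Lemma}\label{frostman}
Let $Y\subseteq\R^d$ be bounded, and let $s>0$. There is a finite set $P\subseteq Y$ such that $\rho_m(Y)^m\le2(5s)^m\#P$ and
\begin{equation}\label{growth}
\#(P\cap B(x,t))\le(t/s)^m\quad\text{for all }x\in\R^d,\ t\ge s.
\end{equation}
\end{Lemma}
\begin{proof}
The subsets of $Y$ satisfying \eqref{growth} have bounded cardinality. Let $P$ be a maximal one. Call $B(x,t)$ \emph{heavy} if $t\ge s$ and $(t/s)^m\le2\#(P\cap B(x,t))$. If $y\in P$, then $B(y,s)$ is heavy. If $y\in Y\setminus P$, then by maximality $y$ lies in a ball with $\#(P\cap B(x,t))+1>(t/s)^m\ge1$, and this ball is heavy. So the heavy balls cover $Y$, and their radii are bounded. By the $5r$-covering lemma, there are disjoint heavy balls $B(x_i,t_i)$ such that the balls $B(x_i,5t_i)$ cover $Y$. Disjointness gives $\sum_it_i^m\le2s^m\#P$.
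\end{proof}

The next proof is modelled on Kaufman's proof of the projection theorem \cite{Kaufman}. In the critical dimension, that method loses a factor equal to the number of scales. Here convexity lets us stop after $O(m)$ scales, and the loss disappears when we take the $m$th root.

\begin{Lemma}\label{projection}
Let $Y\subseteq B(0,1)\subseteq\R^d$. Suppose that for each value of $G$ we are given a compact convex set $D_G\subseteq B(0,2)\subseteq\R^m$ with $\lambda(D_G)\le\omega_m\eta^m$, and that for each $y\in Y$, the event $Gy\in D_G$ has probability at least $1/2$. Then $\rho_m(Y)\le1/4$.
\end{Lemma}
\begin{proof}
Put $s=(\eta/6)^m$. The coefficients in Steiner's formula are monotone under inclusion of convex sets (see \cite{Schneider}), so
\begin{equation}\label{steiner}
\lambda(D_G+B(0,s))\le\lambda(D_G)+\omega_m\bigl((2+s)^m-2^m\bigr)\le2\omega_m\eta^m,
\end{equation}
where we used $(2+s)^m-2^m\le m3^{m-1}s\le6^ms$.

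Take $P$ from Lemma~\ref{frostman}, and let $n=\#P$. Let $N_G$ be the number of points $y\in P$ with $Gy\in D_G$, and let $h_G$ be the sum of the indicator functions of the corresponding balls $B(Gy,s)$. Let $X_G$ be the number of pairs $(y,y')\in P^2$ with $|G(y-y')|\le2s$. Then $\int h_G=\omega_ms^mN_G$ and $\int h_G^2\le\omega_ms^mX_G$. As $h_G$ vanishes outside $D_G+B(0,s)$, the Cauchy--Schwarz inequality and \eqref{steiner} give $s^mN_G^2\le2\eta^mX_G$. Since $\Ex N_G\ge n/2$, we obtain
\begin{equation}\label{second}
s^mn^2\le8\eta^m\,\Ex X_G.
\end{equation}

By \eqref{growth}, distinct points of $P$ are more than $2s$ apart. Also $1/s\le2^{19m}$, so their distance lies in $(2^ls,2^{l+1}s]$ for some $1\le l\le19m$. For fixed $y$ and $l$, there are at most $2^{(l+1)m}$ such points $y'$. By \eqref{smallball}, each of them contributes at most $(4/2^l)^m$ to $\Ex X_G$. Counting also the pairs with $y=y'$, we get
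\[\Ex X_G\le n(1+19m8^m)\le20m8^mn.\]
Now \eqref{second} yields $s^mn\le160m(8\eta)^m$. Since $320m\le320^m$,
\[\rho_m(Y)^m\le2(5s)^mn\le320m(40\eta)^m\le(12800\eta)^m\le4^{-m}.\qedhere\]
\end{proof}

The following lemma is the key step.

\begin{Lemma}\label{balls}
Let $B_i=B(x_i,r_i)$, $1\le i\le n$, be balls in $\R^d$ with $r_i>0$, and let $R=2M(\sum_ir_i^m)^{1/m}$. Then there is a convex $R$-Lipschitz function $\varphi$ such that $\rho_m(\prox_\varphi(B_i))\le r_i/4$ for every $i$.
\end{Lemma}
\begin{proof}
For $\by=(y_1,\dots,y_n)\in(\R^d)^n$ and a value of $G$, the measure
\[\nu=M^m\sum_{i=1}^n\lambda|_{B(Gy_i,2r_i)}\]
on $\R^m$ has mass $\omega_mR^m$. By Proposition~\ref{brenier}, the function $\psi_{\by,G}=\psi_\nu$ depends continuously on $(\by,G)$. Let $u_{\by,G}$ be its convolution with a fixed smooth, even probability density supported in $B(0,\min_ir_i^2/R)$. Then $u_{\by,G}$ is smooth, convex and $R$-Lipschitz, $\nabla u_{\by,G}(z)$ is continuous in $(\by,G,z)$, and
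\begin{equation}\label{mollify}
0\le u_{\by,G}-\psi_{\by,G}\le\min_ir_i^2.
\end{equation}
Define
\[\varphi_\by(y)=\Ex\,u_{\by,G}(Gy),\qquad y\in\R^d.\]
This function is finite and convex, and it is $R$-Lipschitz because $\Ex|Gw|\le|w|$. By dominated convergence, its gradient exists, equals $\Ex\,G^{\mathsf T}\nabla u_{\by,G}(Gy)$, and is continuous in $(\by,y)$. Hence
\[\by\mapsto\bigl(x_i-\nabla\varphi_\by(y_i)\bigr)_{i=1}^n\]
is a continuous map of $\prod_iB(x_i,R)$ into itself. By Brouwer's theorem, it has a fixed point $\by$. We fix this $\by$ and omit it from the notation. By \eqref{fiber}, we have $y_i=\prox_\varphi(x_i)$ for every $i$.

Fix $i$, let $\ell_G$ be the affine function tangent to $u_G$ at $Gy_i$, and put
\[D_G=\bigl\{z\in B(Gy_i,2r_i)\bigm|u_G(z)-\ell_G(z)\le r_i^2\bigr\}.\]
This set is compact and convex, and $|\psi_G-\ell_G|\le r_i^2$ on it by \eqref{mollify}. So Lemma~\ref{section} gives $\lambda(D_G)\le\omega_m(\eta r_i)^m$.

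Let $x\in B_i$, $y=\prox_\varphi(x)$ and $w=y-y_i$. Then $|w|\le r_i$. By convexity and \eqref{fiber},
\begin{align*}
\Ex\,(u_G-\ell_G)(Gy)&=\varphi(y)-\varphi(y_i)-\sk{\nabla\varphi(y_i)}{w}\\
&\le\sk{\nabla\varphi(y)-\nabla\varphi(y_i)}{w}\\
&=\sk{x-x_i-w}{w}\le r_i|w|-|w|^2\le r_i^2/4.
\end{align*}
Since $u_G\ge\ell_G$, Markov's inequality shows that each of the events $(u_G-\ell_G)(Gy)>r_i^2$ and $|Gw|^2>4r_i^2$ has probability at most $1/4$. Therefore $\Pb(Gy\in D_G)\ge1/2$. The claim follows by applying Lemma~\ref{projection} to the sets $(\prox_\varphi(B_i)-y_i)/r_i$ and $(D_G-Gy_i)/r_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{collapse}]
Cover $E$ by balls $B(x_i,r_i)$ with $r_i>0$ and $\sum_ir_i^m<\rho^m$, and choose $n\ge1$ with $\sum_{i>n}r_i^m<(\rho/4)^m$. Apply Lemma~\ref{balls} to the first $n$ balls, and let $F_1$ be the resulting proximal map. Each remaining ball is mapped into a ball of the same radius. Hence
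\[\disp F_1\le2^{36}\rho,\qquad\rho_m(F_1(E))^m<2(\rho/4)^m\le(\rho/2)^m.\]
Repeating this, we get 1-Lipschitz maps $F_k$ with $\disp F_k\le2^{37-k}\rho$ such that $E_k=F_k\circ\dots\circ F_1(E)$ satisfies $\rho_m(E_k)<2^{-k}\rho$. For each $k\ge0$, the maps $F_l\circ\dots\circ F_{k+1}$ converge uniformly to a 1-Lipschitz map $H_k$ as $l\to\infty$. Let $F=H_0$. Then $\disp F\le2^{37}\rho$. Since $F(E)=H_k(E_k)$ for all $k\ge1$, we have $\rho_m(F(E))=0$.

For $m=1$, note that the proximal map of $y\mapsto r|y-a|$ has displacement $r$ and is constant on $B(a,r)$. Take $F_k$ to be this map with $r=r_k$ and $a=F_{k-1}\circ\dots\circ F_1(x_k)$. The limit $F$ is then constant on every ball of the cover, and $\disp F\le\sum_kr_k<\rho$.
\end{proof}

\section{Tame sets and the proof of Theorem~\ref{main}}\label{sec:tame}

It remains to treat sets with $\Ha^m(\overline A\setminus A)=0$. We proceed one dimension at a time, as in the deformation theorem of Federer and Fleming \cite{FF}, with Proposition~\ref{top} taking the place of the radial projections. The maps on different faces are joined by cutoff functions, which increases the Lipschitz constant slightly.

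\begin{Def}
A map $f:\R^d\to\R^d$ is \emph{$\eps$-small} if $\Lip f\le1+\eps$ and $\disp f\le\eps$.
\end{Def}

A finite family of hyperplanes divides $\R^d$ into \emph{faces}: two points belong to the same face if, for each hyperplane, they are both on it or both strictly on the same side of it. Bounded faces are cells. The affine hull of a face is the intersection of the hyperplanes containing it, and its relative boundary is a union of faces of lower dimension. If the hyperplanes cover $\partial A$, then each $d$-dimensional face is contained in $A$ or disjoint from it. This is why bounded polyhedra are $(d-1)$-tame.

A continuous map is \emph{piecewise affine} if it is affine on each face of some finite family of hyperplanes. Such maps preserve the classes of semilinear sets and of $j$-flat sets. Since $c(A)\mathbin\triangle c(S)\subseteq c(A\mathbin\triangle S)$ for any map $c$, they also preserve $j$-tameness.

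\begin{Lemma}\label{neighborhood}
Let $0\le j<d$, let $Q\subseteq\R^d$ be compact and $j$-flat, and let $\eps>0$. Then there are an $\eps$-small piecewise affine map $c$ and an open set $U\supseteq Q$ such that $c(U)$ is $j$-flat.
\end{Lemma}
\begin{proof}
We use induction on $j$. Let $V_1,\dots,V_n$ be distinct $j$-dimensional affine subspaces covering $Q$, and let $Q'$ be the set of points of $Q$ lying in at least two of them. If $j>0$, then $Q'$ is compact and $(j-1)$-flat, and we take $c'$ and $U'$ from the induction hypothesis with $\eps/2$. If $j=0$, then $Q'=\emptyset$, and we take $c'=\id$ and $U'=\emptyset$.

The compact set $Q_a=(Q\cap V_a)\setminus U'$ is disjoint from $Q\cap V_b$ for $b\ne a$. Choose a piecewise affine function $\chi_a:\R^d\to[0,1]$ that equals $1$ on $Q_a$ and vanishes near $Q\cap V_b$ for every $b\ne a$. Let $t>0$. In orthonormal coordinates in which $V_a=\{x_{j+1}=\dots=x_d=0\}$, define $h_a(x)$ by replacing each coordinate $x_l$ with $l>j$ by the median of the three numbers
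\[x_l-t\chi_a(x),\qquad0,\qquad x_l+t\chi_a(x).\]
Then $h_a$ is piecewise affine, $\disp h_a\le t\sqrt d$, and $\Lip h_a\le1+t\sqrt d\Lip\chi_a$. It fixes $V_a$ pointwise, maps a neighborhood of $Q_a$ into $V_a$, and is the identity near $Q\cap V_b$ for $b\ne a$.

It follows that $h=h_1\circ\dots\circ h_n$ fixes $Q$ pointwise and agrees with $h_a$ near $Q_a$. So $h$ maps some open set $U\supseteq Q$ into $U'\cup V_1\cup\dots\cup V_n$. For small $t$, the map $c=c'\circ h$ has the required properties.
\end{proof}

\begin{Lemma}\label{step}
Let $1\le j\le d$, and let $A\subseteq\R^d$ be $j$-tame with $\Ha^j(\overline A\setminus A)=0$. Then for every $\eps>0$, there is an $\eps$-small map $f$ such that $f(A)$ is $(j-1)$-tame.
\end{Lemma}
\begin{proof}
Let $S$ be a semilinear set such that finitely many $j$-dimensional affine subspaces cover $A\mathbin\triangle S$, and let $W\supseteq A$ be a closed cube. Choose a finite family of hyperplanes such that $S$, $W$ and each of these subspaces is a union of faces. Then every face of dimension greater than $j$ is contained in $A$ or disjoint from it. Let $S'$ be the union of those contained in $A$. Let $\sigma_1,\dots,\sigma_n$ be the $j$-dimensional faces in $W$, and let $Q$ be the union of the faces in $W$ of dimension less than $j$.

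By Lemma~\ref{neighborhood}, there are an $\eps/2$-small piecewise affine map $c$ and an open set $U\supseteq Q$ such that $c(U)$ is $(j-1)$-flat. Fix $\tau>0$ with $Q+B(0,2\tau)\subseteq U$. The sets
\[Q_a=\{x\in\sigma_a\mid\dist(x,Q)\ge\tau\}\]
are compact. Let $V_a$ be the affine hull of $\sigma_a$, and let $\pi_a$ be the orthogonal projection onto it. Let $O_a$ be the open set of points lying strictly on the same side as $\sigma_a$ of every hyperplane of the family that does not contain $\sigma_a$. Then $O_a\cap V_a=\sigma_a$, and the affine hull of any face meeting $O_a$ contains $V_a$. So $\sigma_a$ is the only face of dimension at most $j$ that meets $O_a$. Choose a Lipschitz function $\chi_a:\R^d\to[0,1]$ with compact support in $O_a$ that equals $1$ on $Q_a$.

Let $0<t<\tau$. The set $\overline{A\cap\sigma_a}\setminus(A\cap\sigma_a)$ lies in $(\overline A\setminus A)\cup Q$, so it is null in $V_a$. Proposition~\ref{top}, applied in $V_a$, gives a 1-Lipschitz map $g_a:V_a\to V_a$ such that $\disp g_a\le t$ and $g_a(A\cap\sigma_a)$ is $(j-1)$-tame. Put
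\[\tilde g_a(x)=x+g_a(\pi_ax)-\pi_ax,\qquad h_a(x)=(1-\chi_a(x))x+\chi_a(x)\tilde g_a(x).\]
The map $\tilde g_a$ is the product of $g_a$ and the identity of the orthogonal complement, so it is 1-Lipschitz. Therefore $\disp h_a\le t$ and $\Lip h_a\le1+t\Lip\chi_a$.

The map $h_a$ moves points parallel to $V_a$, and for small $t$ it maps the support of $\chi_a$ into $O_a$. Then $x$ and $h_a(x)$ always belong to the same face. Moreover, $h_a$ is surjective by Brouwer's theorem, because its displacement is bounded. So it maps each face \emph{onto} itself. The same is true of $h=h_1\circ\dots\circ h_n$, which agrees with $h_a$ on $\sigma_a$ and with the identity on $Q$. Thus
\[h(A)=S'\cup\bigcup_ah_a(A\cap\sigma_a)\cup(A\cap Q).\]
Compare this with the $(j-1)$-tame set $T=S'\cup\bigcup_ag_a(A\cap\sigma_a)$. The maps $h_a$ and $g_a$ agree on $Q_a$, and both take $\sigma_a\setminus Q_a$ into $U$. Hence $h(A)\mathbin\triangle T\subseteq U$. It follows that $c(h(A))\mathbin\triangle c(T)\subseteq c(U)$, so $c(h(A))$ is $(j-1)$-tame. For small $t$, the map $f=c\circ h$ is $\eps$-small.
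\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $m=d$, with $C=1$, follows from Proposition~\ref{top}. In general, let $C=2^{37}$, or $C=1$ if $m=1$. Theorem~\ref{collapse} gives a 1-Lipschitz map $F$ such that $F(\overline A\setminus A)$ is $\Ha^m$-null and $\disp F\le C\rho_m(\overline A\setminus A)+\eps/2$.

For every bounded set $E$ and every continuous map $g$ of $\R^d$, we have
\[\overline{g(E)}\setminus g(E)\subseteq g(\overline E\setminus E).\]
Thus $F(A)$ and all its Lipschitz images differ from their closures by $\Ha^m$-null sets. Since $F(A)$ is $d$-tame, we can apply Lemma~\ref{step} for $j=d,d-1,\dots,m$ in turn. For any $\delta>0$, this yields a $\delta$-small map $g$ such that $g(F(A))$ is $(m-1)$-tame. The map $f=(1+\delta)^{-1}g\circ F|_A$ is 1-Lipschitz, and its image is $(m-1)$-tame. As $A$ is bounded, $\disp f\le\disp F+\eps/2$ if $\delta$ is small.

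For the last claim, let $A$ be a countable dense subset of an $m$-dimensional closed unit ball $D\subseteq\R^d$, so that $\rho_m(\overline A\setminus A)\le1$. Suppose that $f$ is 1-Lipschitz and $f(A)$ is $(m-1)$-tame. Being countable, $f(A)$ is $(m-1)$-flat, and so is its closure $f(D)$. If $\disp f<1$, then by Brouwer's theorem the projection of $f(D)$ to the affine hull of $D$ has nonempty interior, which is impossible. Hence $\disp f\ge1$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

We first consider open sets. The rigidity argument in the next proof is that of \cite[Lemma 3.1]{BEM}.

\begin{proof}[Proof of Corollary~\ref{open}]
Let $A$ be open, and let $f$ be 1-Lipschitz with $\lambda(f(A))=\lambda(A)<\infty$. Then $f$ preserves the measure of every measurable subset of $A$. Suppose that the balls of radius $|x-y|/2$ around $x$ and $y$ lie in $A$. Their images lie in the balls of the same radius around $f(x)$ and $f(y)$, which therefore cannot overlap. Hence $|f(x)-f(y)|=|x-y|$. So $f$ is a local isometry, and on each component of $A$ it agrees with an isometry of $\R^d$. The images of distinct components are open and meet in a null set, so they are disjoint.

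Conversely, every 1-Lipschitz map of this form satisfies $\lambda(f(A))=\lambda(A)$. If $A$ is connected, then $f(\overline A)\setminus f(A)$ is congruent to $\partial A$. If $A$ is bounded, then it equals $\partial f(A)$. Both statements now follow from Theorem~\ref{char}(2).
\end{proof}

\begin{Rem}
Let $T\subseteq[0,1]$ be a Cantor set of positive measure, and let $A=((0,1)\setminus T)\times(0,1)^{d-1}$. The map that replaces $x_1$ by $\lambda((0,x_1)\setminus T)$ satisfies the condition of Theorem~\ref{char}(2). So $A$ is measure Kolmogorov, but by part (1) it is not distance Kolmogorov. In particular, the condition in (2) cannot be reduced to the case $f=\id$.
\end{Rem}

Next, we turn to compact sets.

\begin{proof}[Proof of Corollary~\ref{compact}]
For (1), apply Theorem~\ref{main} with $A=K$ and $m=1$. The image differs from a semilinear set by a finite set, so it is semilinear. Being compact, it is the union of the closures of its cells, and hence a finite union of simplices. For (2), apply Theorem~\ref{collapse} to $K$, and then apply (1) to $F(K)$. The final image is $\Ha^m$-null, so its simplices have dimension less than $m$.
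\end{proof}

\begin{Lemma}\label{rectcont}
Let $E\subseteq\R^d$ be an $m$-rectifiable Borel set with $\Ha^m(E)<\infty$, and let $f_n:E\to\R^d$ be 1-Lipschitz with $\disp f_n\to0$. Then $\Ha^m(f_n(E))\to\Ha^m(E)$.
\end{Lemma}
\begin{proof}
Let $\delta>0$. Up to a null set, $E$ is covered by countably many $m$-dimensional $\mathcal C^1$ submanifolds. So there are disjoint compact sets $K_1,\dots,K_l\subseteq E$ of total measure at least $\Ha^m(E)-\delta$, and orthogonal projections $\pi_i$ onto $m$-dimensional subspaces, such that $\pi_i|_{K_i}$ has a $(1+\delta)$-Lipschitz inverse $p_i$. For large $n$, the sets $f_n(K_i)$ are disjoint. Applying Lemma~\ref{continuity} to the maps $\pi_i\circ f_n\circ p_i$ on $\pi_i(K_i)$, we get
\[\liminf_n\Ha^m(f_n(E))\ge\sum_i\Ha^m(\pi_i(K_i))\ge(1+\delta)^{-m}(\Ha^m(E)-\delta).\]
Let $\delta\to0$, and note that $\Ha^m(f_n(E))\le\Ha^m(E)$.
\end{proof}

We will use Bate's theorem in the following form. The density assumption in its original statement is not needed; see \cite{BW} and \cite[Theorem 1.2]{Takac}.

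\begin{Thm}[{\cite[Theorem 1.1]{Bate}}]\label{bate}
Let $K\subseteq\R^d$ be compact and purely $m$-unrectifiable with $\Ha^m(K)<\infty$. Among the 1-Lipschitz maps $f:K\to\R^d$, those with $\Ha^m(f(K))=0$ are dense in the supremum metric.
\end{Thm}

\begin{proof}[Proof of Corollary~\ref{rect}]
Part (1) follows from Corollary~\ref{compact}(1) and Lemma~\ref{rectcont}. The simplices have dimension at most $m$ because $\Ha^m(f(K))<\infty$.

For (2), suppose first that $K$ is purely $m$-unrectifiable. Approximate the identity by a map from Theorem~\ref{bate}, and apply Corollary~\ref{compact}(2) to its image. If $K$ is not purely $m$-unrectifiable, then it has a rectifiable Borel subset of positive measure. By Lemma~\ref{rectcont}, $\Ha^m(f(K))>0$ for every 1-Lipschitz map $f$ of sufficiently small displacement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{modnull}]
Choose compact sets $K_n\subseteq A$ with $\lambda(A\setminus K_n)\to0$. By Theorem~\ref{collapse} with $m=d$, there are 1-Lipschitz maps $F_n$ such that $\disp F_n\to0$ and $F_n(A\setminus K_n)$ is null. By Proposition~\ref{top}, there are 1-Lipschitz maps $g_n$ of $\R^d$ such that $\disp g_n\to0$ and $g_n(F_n(K_n))$ is a bounded polyhedron. By Lemma~\ref{continuity}, $f=g_n\circ F_n$ works for large $n$.
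\end{proof}

\section{Open questions}

The first question concerns the constant in our main result.

\begin{Question}
Does Theorem~\ref{main} hold with $C=1$ for all $1\le m\le d$?
\end{Question}

Corollary~\ref{rect}(2) assumes that $\Ha^m(K)$ is finite. Without this assumption, pure unrectifiability is not sufficient: the Koch curve is purely 1-unrectifiable, but it is connected, so no continuous map of small displacement takes it onto a finite set.

\begin{Question}
Let $1\le m<d$. Is there a geometric description of all compact sets in $\R^d$ that have 1-Lipschitz maps of arbitrarily small displacement onto finite unions of simplices of dimension less than $m$?
\end{Question}

\end{document}
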